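# Feasible Proofs and Dependent Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a dependent type theory in which programs, type checking and proofs are all constrained by polynomial time. It has $\Pi$-, $\Sigma$- and identity types, a universe that contains itself, and recursion on strings into every type, including the universe. An induction may have any motive, but must use its hypothesis at most once.

We prove that this theory has exactly the strength of Cook's PV, the standard theory of polynomial-time reasoning. A prenex arithmetical sentence is provable if and only if PV verifies polynomial-time Skolem functions for it. As a propositional proof system, the theory is equivalent to Extended Frege. Its definable functions are the polynomial-time functions, and its type checker runs in polynomial time at each fixed nesting depth. The main step is a proof of type safety that can itself be carried out in bounded arithmetic.

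## 1 Introduction

Type theory treats programs, specifications and proofs as the same kind of object. One might therefore expect a type theory for polynomial time to make all three feasible. Atkey [2024] achieved this for programs, by combining affine iteration with Quantitative Type Theory (QTT). Specifications and proofs in his systems live in an erased fragment, which is ordinary extensional type theory. Conversion there is undecidable, and the logic contains all of Heyting arithmetic. Atkey asks whether the guarantees on terms can be extended to type checking, and proposes a synthetic complexity theory as the long-term aim.

For proofs, the accepted standard of feasibility is Cook's theory PV [Cook 1975]. Its theorems have short propositional proofs, and it is the usual base for studying what can be proved about complexity classes. It is also austere: every object is a string, and induction applies only to polytime predicates. To our knowledge, dependent type theories of this strength are known only without universes [Pe 1992]. With universes, the closest published result reaches primitive recursion [Buchholtz and Schipp von Branitz 2024].

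Systems based on linear logic allow induction on any formula, but their soundness theorems bound the definable *functions*. This says little about the provable *equations*. Atkey's systems, for example, run only polytime programs and yet prove the consistency of PV.

In this paper we show that full dependent types, with induction into all of them, are compatible with feasible proof.

### 1.1 Contributions and Content

1. We define Feasible Type Theory (FTT) in Section 3. It has no erased fragment. Every term has a polynomial *weight*, even when it occurs in a type, while the types in a judgement may mention variables freely. Section 4 shows that FTT defines all polytime functions, contains PV, and supports induction on PSPACE-complete predicates.

2. We prove that **FTT is conservative over PV**, and characterise all of its prenex theorems (Theorem 6.4). It follows that FTT and Extended Frege simulate each other in polynomial time (Corollary 6.6).

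3. We give a bidirectional type checker whose running time is polynomial in the weight of its input (Theorem 5.3). Weight is polynomial in length and grades at each fixed nesting depth. This answers Atkey's question about type checking, for a theory without his erased fragment.

Section 2 reviews PV and explains the obstacles. Section 7 discusses related work and the limits of our results.

## 2 Feasible Proof and Affine Induction

### 2.1 Cook's PV

We read the dyadic numerals of PV as binary strings. PV has function symbols for all polytime functions, among them the empty string $\varepsilon$ and the successors $s_0,s_1$, which append a bit. Its axioms are the defining equations of these symbols. Its rules are those of equational logic, including substitution, together with induction on notation:

$$\frac{t_1[\varepsilon/x]=t_2[\varepsilon/x]\qquad t_j[s_b(x)/x]=v_b[t_j/z]\quad(j=1,2;\ b=0,1)}{t_1=t_2}$$

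For each symbol $f$ we fix a polynomial $\beta_f$ with natural coefficients such that, provably, $|f(\vec x)|\le\beta_f(|x_1|,\dots,|x_k|)$. Composing these gives a bound $\beta_t$ for each term $t$. For the truncation $x{\restriction}y$, the first $|y|$ bits of $x$, we take the bound $|y|$.

Buss's theory $S^1_2$, in the language of PV, adds first-order logic and length induction for $\Sigma^b_1$ (that is, NP) formulas. We use two published results.

**Fact A** [Buss 1986, Chapters 5 and 6]. Every PV equation provable in $S^1_2$ is provable in PV. If $S^1_2$ proves $\forall\vec x\,\exists y\ t=u$, then PV proves $t=u$ with $g(\vec x)$ in place of $y$, for some symbol $g$.

**Fact B** [Cook 1975; Krajíček 1995, Chapter 9]. PV proves that formulas with Extended Frege (EF) proofs are tautologies. If $S^1_2$ proves the corresponding statement for another propositional proof system, then proofs in that system translate into EF in polynomial time.

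### 2.2 Using the Hypothesis Once

An induction of length $n$ unfolds into a chain of $n$ implications. If each link uses its hypothesis once, the chain can be executed in polynomial time, however complicated the formulas are. This is the familiar reason why affine iteration is polytime. To obtain conservativity, PV must also be able to see that the execution gives a correct answer.

Dependent types put three obstacles in the way.

- Correctness depends on conversion, so computation inside types must be feasible too.
- Useful specifications mention a variable many times, so types grow under substitution even while programs shrink.
- Realisability proofs, such as those of Dal Lago and Hofmann [2011], use induction on predicates that quantify over all realisers. PV has no such induction.

We deal with the first by assigning weights to untyped terms. For the other two, we evaluate a term together with a typing certificate. The certificate stays small, and its validity is a polytime predicate.

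## 3 Feasible Type Theory

### 3.1 Terms and Reduction

A *size* $p,q$ is a polynomial in $\mathbb N[Y]$, where $Y$ stands for the length of the input. A *grade* $\rho,\sigma$ is a **nonzero** polynomial in $\mathbb N[X]$, where $X$ stands for a strict bound on the lengths of all strings that arise.

There are ordinary variables $x,y,z,\dots$ and *string variables* $i$. Below, $w$ is a literal string, $b$ is a bit, $f$ is a PV symbol and $e$ is a PV axiom. We identify the constant $\varepsilon$ with the empty literal.

$$\begin{aligned}
a ::={}& w\mid i\mid i{\cdot}b\\
M,L,A,B,C ::={}& x\mid a\mid f(\vec M)\mid \mathsf{ax}_e(\vec M)\\
\mid{}& \mathsf U\mid \mathsf W_p\mid \Pi^\rho x{:}A.B\mid \Sigma^\rho x{:}A.B\mid \mathsf{Id}(M,M')\\
\mid{}& \lambda^\rho x.M\mid M@^\rho L\mid (M,L)^\rho\mid \mathsf{let}\,(x,y)^\rho=M\,\mathsf{in}\,L\\
\mid{}& \mathsf{refl}\mid \mathsf J(M,L)\mid \mathsf{rec}(M;Z;\,i\,y.S_0;\,i\,y.S_1)
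\end{aligned}$$

We abbreviate the last form to $\mathsf{rec}(M;\mathcal S)$, and call $S_0,S_1$ its *steps*. A string variable may be replaced only by a string variable or a literal; we write $c$ for either. Substituting $w$ for $i$ turns $i{\cdot}b$ into the literal $wb$, which we also write $w{\cdot}b$.

Reduction is the closure of the following rules under all contexts:

$$\begin{aligned}
(\lambda^\rho x.M)@^\rho L&\to M[L/x] & \mathsf J(\mathsf{refl},L)&\to L\\
\mathsf{let}\,(x,y)^\rho=(M_1,M_2)^\rho\,\mathsf{in}\,L&\to L[M_1/x,M_2/y] & f(\vec w)&\to\text{its value}\\
\mathsf{rec}(\varepsilon;\mathcal S)&\to Z & s_b(i)&\to i{\cdot}b\\
\mathsf{rec}(c{\cdot}b;\mathcal S)&\to S_b[c/i,\ \mathsf{rec}(c;\mathcal S)/y] & \mathsf{ax}_e(\vec w)&\to\mathsf{refl}
\end{aligned}$$

The grades in a redex must agree. String variables allow the recursor to unfold on open terms without allowing a program to build ever longer strings to recurse on.

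### 3.2 Counting Usage

The *cost* $\|M\|$ is an expression of degree at most one in the free ordinary variables of $M$, with coefficients in $\mathbb Z[X]$:

$$\begin{aligned}
\|x\|&=1+x, \qquad \|a\|=\|\mathsf U\|=\|\mathsf W_p\|=\|\mathsf{refl}\|=1,\\
\|M@^\rho L\|&=1+\|M\|+\rho\|L\|,\\
\|(M,L)^\rho\|&=1+\rho\|M\|+\|L\|,\\
\|\mathsf{rec}(M;\mathcal S)\|&=1+\|M\|+\|Z\|+\mu(M)\,(1+\|S_0\|+\|S_1\|).
\end{aligned}$$

Every other form costs $2$ plus the costs of its immediate subterms. A variable is set to $0$ when it is bound. The multiplier is $\mu(w)=|w|+1$ for literals, $\mu(i)=X-1$ for string variables, and $\mu(M)=X$ otherwise.

The constant term of $\|M\|$ is the *weight* $\mathrm{wt}(M)$. The coefficient of $x$ is the *usage* $\mathrm{use}_x(M)$. The *grading conditions* on a term concern all of its subterms:

- in $\lambda^\rho x.M$, we require $\mathrm{use}_x(M)\le\rho$;
- in $\mathsf{let}\,(x,y)^\rho=M\,\mathsf{in}\,L$, we require $\mathrm{use}_x(L)\le\rho$ and $\mathrm{use}_y(L)\le1$;
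- in a recursor, we require $\mathrm{use}_y(S_b)\le1$ for both steps.

There is no condition on free variables, on string variables, or on variables bound by $\Pi$ and $\Sigma$.

For $N\ge2$, an *$N$-term* is a term whose literals are shorter than $N$ and whose grading conditions hold at $X=N$. A term is *graded* if it is an $N$-term for all sufficiently large $N$.

At $X=N$ all multipliers are at least $1$. The weight therefore bounds the number of nodes, the weight of every subterm, and the sum of the usages of the free variables. This is why we exclude the grade $0$.

### 3.3 Typing Rules

Contexts contain entries $x:A$ and $i<p$. The second says that $i$ is shorter than $p$. All terms in a judgement, including its types, must be well scoped and graded. Subject to this, the rules are those of intensional type theory. We display only the extensions of the ambient context $\Gamma$.

Write $A\sqsubseteq B$ if $A$ and $B$ have a common reduct, or if they reduce to $\mathsf W_p$ and $\mathsf W_q$ with $p\le q$ coefficientwise. The rules for variables, conversion and strings are as follows, where $e$ is the axiom $t=u$ in the variables $\vec x$:

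$$\frac{(x:A)\in\Gamma}{x:A}\qquad\frac{M:A\quad A\sqsubseteq B}{M:B}\qquad\frac{}{w:\mathsf W_{|w|}}\qquad\frac{(i<p)\in\Gamma}{i:\mathsf W_p\quad i{\cdot}b:\mathsf W_p}$$

$$\frac{M_j:\mathsf W_{p_j}\ \text{for all }j}{f(\vec M):\mathsf W_{\beta_f(\vec p)}}\qquad\frac{M_j:\mathsf W_{p_j}\ \text{for all }j}{\mathsf{ax}_e(\vec M):\mathsf{Id}(t[\vec M/\vec x],u[\vec M/\vec x])}$$

The universe contains every type former, itself included:

$$\frac{}{\mathsf U:\mathsf U\quad \mathsf W_p:\mathsf U}\qquad\frac{A:\mathsf U\quad x:A\vdash B:\mathsf U}{\Pi^\rho x{:}A.B:\mathsf U\quad\Sigma^\rho x{:}A.B:\mathsf U}\qquad\frac{M:A\quad M':A}{\mathsf{Id}(M,M'):\mathsf U}$$

Functions, pairs and identities have their usual rules:

$$\frac{x:A\vdash M:B}{\lambda^\rho x.M:\Pi^\rho x{:}A.B}\qquad\frac{M:\Pi^\rho x{:}A.B\quad L:A}{M@^\rho L:B[L/x]}\qquad\frac{M:A\quad L:B[M/x]}{(M,L)^\rho:\Sigma^\rho x{:}A.B}$$

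$$\frac{M:\Sigma^\rho x{:}A.B\qquad x:A,\,y:B\vdash L:C[(x,y)^\rho/z]}{\mathsf{let}\,(x,y)^\rho=M\,\mathsf{in}\,L:C[M/z]}$$

$$\frac{}{\mathsf{refl}:\mathsf{Id}(M,M)}\qquad\frac{E:\mathsf{Id}(M,M')\qquad L:C[M/z,\mathsf{refl}/h]}{\mathsf J(E,L):C[M'/z,E/h]}$$

Finally, the recursor accepts an arbitrary motive $C$:

$$\frac{M:\mathsf W_p\qquad Z:C[\varepsilon/z]\qquad i<p,\ y:C[i/z]\vdash S_b:C[i{\cdot}b/z]\quad(b=0,1)}{\mathsf{rec}(M;Z;\,i\,y.S_0;\,i\,y.S_1):C[M/z]}$$

Mentioning a variable in a motive, or in the type of a judgement, does not count towards its usage in the term being typed. Passing a type as an argument does count.

We have omitted the customary premises saying that the types and motives in a rule are well formed. Adding them gives a subsystem, and all the derivations in Section 4 satisfy them. So Theorem 6.4 holds for either version.

## 4 Programming and Proving in FTT

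We omit grades equal to $1$, write application as juxtaposition, and use $\to$ and $\otimes$ for non-dependent $\Pi$ and $\Sigma$. A $\lambda$-abstraction can always be given a large enough grade, since usages are polynomials.

### 4.1 Data Types and Functions

Take $\mathsf{Id}(\varepsilon,\varepsilon)$ as the unit type and $\mathsf{Id}(1,0)$ as the empty type. Recursion into $\mathsf U$ gives further types. For example,

$$\mathrm{Vec}\,A\,M=\mathsf{rec}(M;\ \mathrm{Unit};\ i\,y.\,A\otimes y;\ i\,y.\,A\otimes y)$$

satisfies $\mathrm{Vec}\,A\,(i{\cdot}b)\to A\otimes\mathrm{Vec}\,A\,i$.

A string can be used once to obtain any number of copies. For $M:\mathsf W_p$, put

$$\mathrm{store}^\rho(M)=\mathsf{rec}\big(M;\ (\varepsilon,\mathsf{refl})^\rho;\ i\,y.(i{\cdot}0,\mathsf{refl})^\rho;\ i\,y.(i{\cdot}1,\mathsf{refl})^\rho\big).$$

This has type $\Sigma^\rho x{:}\mathsf W_p.\,\mathsf{Id}(x,M)$. It lets us define all polytime functions from five symbols.

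**Proposition 4.1.** Every polytime function is computed by a closed term $F$ that uses only the symbols $s_0$, $s_1$, concatenation, product ($x$ repeated $|y|$ times) and truncation. For each $p$ there is a $q$ such that $F$ has type $\Pi^\rho\vec x{:}\mathsf W_p.\,\mathsf W_q$.

*Proof.* We use Cobham's theorem [1965], in the string form of Ferreira [1990]. The polytime functions are generated from $\varepsilon$, projections and the listed functions by composition and the scheme

$$f(\varepsilon,\vec x)=g(\vec x),\qquad f(s_b(z),\vec x)=h_b(z,\vec x,f(z,\vec x)){\restriction}\ell(z,\vec x).$$

Composition is application at suitable grades. For the scheme, let $G,H_b,L$ compute $g,h_b,\ell$. Take $F=\lambda z\,\vec x.\,\mathsf{rec}(z;\,G\,\vec x;\,i\,y.S_0;\,i\,y.S_1)$, again at suitable grades, where

$$S_b\ =\ \mathsf{let}\,(r,r')^\rho=\mathrm{store}^\rho(y)\ \mathsf{in}\ (H_b\,i\,\vec x\,r){\restriction}(L\,i\,\vec x)$$

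and $\rho$ exceeds the usage of $r$. Each step uses $y$ once.

Given $p$, use the motive $\mathsf W_q$, where $q$ bounds the result sizes of $G$ and $L$ on arguments of size $p$. Type $H_b$ at argument size $p+q$; truncation brings its result back to size $q$. Induction on a literal first argument shows that $F$ reduces to the right value. ∎

### 4.2 Induction over Games

Let $\mathrm{mv}(z,m)$ update a position $z$ by a move $m$, with length bound $|z|$. Let $\mathrm{out}(z)$ be the bit that scores a final position. Given a string $M$ saying whose turn it is in each round, define

$$\begin{aligned}\mathrm{Win}(M)=\mathsf{rec}\big(M;\ &\lambda z.\,\mathsf{Id}(\mathrm{out}(z),1);\\ &i\,y.\,\lambda z.\,\Pi m{:}\mathsf W_1.\ y\ \mathrm{mv}(z,m);\\ &i\,y.\,\lambda z.\,\Sigma^2m{:}\mathsf W_1.\ y\ \mathrm{mv}(z,m)\big)\ :\ \mathsf W_Y\to\mathsf U.\end{aligned}$$

Define $\mathrm{Lose}$ in the same way, with score $0$ and the two steps exchanged. When positions are partially evaluated Boolean formulas, $\mathrm{Win}$ expresses the truth of quantified Boolean formulas, which is PSPACE-complete.

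We can prove by induction on $x$ that

$$\Pi z{:}\mathsf W_Y.\ \mathrm{Win}(x)\,z\to\mathrm{Lose}(x)\,z\to\mathsf{Id}(1,0).$$

The base case is an instance of $\mathsf J$. The step for the bit $0$ is

$$\lambda z\,k\,l.\ \mathsf{let}\,(m,l')^2=l\ \mathsf{in}\ y\ \mathrm{mv}(z,m)\ (k\,m)\ l',$$

and the other step is symmetric. In contrast, the usual proof that one of the players wins applies the hypothesis to each available move. It is not graded.

### 4.3 The Theorems of PV

The symbols and axioms of PV are primitives of FTT. It remains to derive its rules.

**Proposition 4.2.** If PV proves $t=u$, with variables among $\vec x$, then for every size $p$ there is a grade $\rho$ such that $\Pi^\rho\vec x{:}\mathsf W_p.\,\mathsf{Id}(t,u)$ has a closed inhabitant.

*Proof.* We use induction on the PV proof, for all $p$ at once. In each case we build the body first and choose $\rho$ to exceed the usages of $\vec x$. Variables that occur only in premises are instantiated by $\varepsilon$.

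Axioms and reflexivity are given by $\mathsf{ax}_e$ and $\mathsf{refl}$. For $E:\mathsf{Id}(t,u)$, symmetry and congruence are $\mathsf J(E,\mathsf{refl})$, with motives $\mathsf{Id}(z,t)$ and $\mathsf{Id}(v[t/z],v)$ respectively. For $E':\mathsf{Id}(u,u')$, transitivity is $\mathsf J(E',E)$ with motive $\mathsf{Id}(t,z)$. Each of these uses its proof arguments once.

For substitution of a term $v$, take the premise at a size that also bounds $v$, and apply it to $v$.

For induction, recurse on $x$ with motive $\mathsf{Id}(t_1[z/x],t_2[z/x])$. The base case is the first premise. In a step, we have $y:\mathsf{Id}(t_1[i/x],t_2[i/x])$. Apply congruence with $v_b[i/x]$ to $y$, and compose the result with the two step premises instantiated at $i$. Since $s_b(i)\to i{\cdot}b$, this has the required type. It uses $y$ once. ∎

## 5 Polytime Conversion and Type Checking

Fix a finite *signature* of PV symbols and axioms; any given derivation uses only finitely many. Costs in this section and the next are read at $X=N$, and compared coefficientwise in the ordinary variables. Write $\to_N$ for reduction in which a step $f(\vec w)\to v$ is allowed only if $|v|<N$.

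We need the next two lemmas as theorems of $S^1_2$. Terms are coded with de Bruijn indices, and polynomials as lists of coefficients. Both $N$ and a bound $K$ on weights are supplied in unary, so the terms that arise have codes of polynomial length.

Every induction below is either on a number of steps or on the height of the subterms of a given term. Quantifying over those subterms is sharply bounded. It therefore suffices that each induction hypothesis is $\Sigma^b_1$.

### 5.1 Weights

Call a substitution *admissible* if it replaces an ordinary variable by an $N$-term, or a string variable by a string variable or a literal of length at most $N-2$.

**Lemma 5.1** (in $S^1_2$). Let $M$ be an $N$-term.

1. Admissible substitutions turn $M$ into an $N$-term. They satisfy $\|M[L/x]\|\le\|M\|[x:=\|L\|]$ and $\|M[c/i]\|\le\|M\|$.
2. If $M\to_NM'$, then $M'$ is an $N$-term and $1+\|M'\|\le\|M\|$.

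*Proof.* (1) Use induction on $M$. The cost clauses are monotone, so it is enough to check that $\mu$ cannot increase. On an ordinary variable it already has its largest value $N$. For $|w|\le N-2$ we have $\mu(w)\le N-1=\mu(i)$ and $\mu(wb)\le N=\mu(i{\cdot}b)$. Variables bound in $M$ are not free in $L$, so their usages do not increase. Hence the grading conditions are preserved.

(2) First consider a redex at the root. By (1) and the grading conditions, the contractum of a function redex costs at most $\|M\|[x:=0]+\rho\|L\|$. The contractum of a pair redex costs at most $\|L\|[x,y:=0]+\rho\|M_1\|+\|M_2\|$. In both cases the redex costs at least $1$ more.

For the recursor, $\mu(c{\cdot}b)=\mu(c)+1$. With $y$ set to $0$ in the steps, this gives

$$\|\mathsf{rec}(c{\cdot}b;\mathcal S)\|=\|\mathsf{rec}(c;\mathcal S)\|+1+\|S_0\|+\|S_1\|.$$

The substitution of $c$ is admissible and $\mathrm{use}_y(S_b)\le1$, so the contractum costs at most $\|S_b\|+\|\mathsf{rec}(c;\mathcal S)\|$. The remaining rules either select a subterm or replace a term of cost at least $2$ by one of cost $1$.

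The inequality extends to contexts because all multipliers are at least $1$. If a scrutinee is reduced, its multiplier was $N$ and cannot increase. No usage increases, so the grading conditions at enclosing binders still hold. ∎

In particular, substitution and reduction preserve gradedness.

### 5.2 Normal Forms

The usual argument from termination and local confluence uses an induction over all reducts of a term. That hypothesis is not $\Sigma^b_1$. We use complete developments instead, following Takahashi [1995].

**Lemma 5.2** (in $S^1_2$). There is a function $\mathrm{nf}$ on $N$-terms, computable in time polynomial in the length of the term, its weight and $N$, with the following properties. Write $A\approx B$ for $\mathrm{nf}(A)=\mathrm{nf}(B)$.

1. $M\to_N^*\mathrm{nf}(M)$, and $\mathrm{nf}(M)$ has no $N$-redex.
2. If $M\to_NM'$, then $M\approx M'$.
3. If $A\approx A'$ and $L\approx L'$, then $A[L/x]\approx A'[L'/x]$. Admissible string substitutions also preserve $\approx$.
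4. If two terms headed by type formers are related by $\approx$, then they have the same former and the same grade or size, and their components are related by $\approx$.

*Proof.* Write $M\Rightarrow M'$ if $M'$ results from contracting some set of $N$-redexes of $M$, innermost first. Write $M^\bullet$ for the result of contracting all of them. By Lemma 5.1, all intermediate terms have weight at most $\mathrm{wt}(M)$. So $M^\bullet$ is polytime computable, and $\Rightarrow$ is $\Sigma^b_1$, with the set of redexes as witness.

An admissible substitution sends redexes to redexes and commutes with their contraction. The only case that changes rule is $s_b(i)\to i{\cdot}b$, which may become $s_b(w)\to wb$. This step is allowed because $|wb|<N$. Induction on $M$ now gives:

(i) If $M\Rightarrow M'$ and $L\Rightarrow L'$, then $M[L/x]\Rightarrow M'[L'/x]$ and, for admissible $c$, $M[c/i]\Rightarrow M'[c/i]$.

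A second induction on $M$ gives:

(ii) If $M\Rightarrow M'$, then $M'\Rightarrow M^\bullet$.

If the root of $M$ is not a redex, apply the hypothesis to the immediate subterms. If it is a redex, it matches exactly one rule. The nodes that this rule inspects below the root are abstractions, pairs, $\mathsf{refl}$ or atoms $a$, and none of these is a redex. So inner contractions preserve the match. If the root was not contracted in $M\Rightarrow M'$, contract it now, together with the inner redexes supplied by the hypothesis. If it was contracted, apply the hypothesis and (i) to the parts of the contractum. Both (i) and (ii) are $\Sigma^b_1$ statements about the subterms of $M$.

Define $\mathrm{nf}(M)$ by applying $\bullet$ a total of $K$ times, for any $K\ge\mathrm{wt}(M)$. Weight decreases as long as there is a redex, which proves (1).

Applying (ii) twice shows that $M\Rightarrow M'$ implies $M^\bullet\Rightarrow M'^\bullet$. Iterating $K$ times gives $\mathrm{nf}(M)\Rightarrow\mathrm{nf}(M')$. The left side has no redex, so the two sides are equal. This proves (2).

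For (3), substitute into the reduction sequences given by (1). We obtain

$$A[L/x]\to_N^*\mathrm{nf}(A)[\mathrm{nf}(L)/x],$$

through terms of weight at most $\mathrm{wt}(A)(1+\mathrm{wt}(L))$. Apply (2) along this sequence. String substitutions are treated in the same way. Finally, (4) holds because no rule contracts a type former. ∎

### 5.3 The Type Checker

An *annotated judgement* is a judgement with the following additions. Each $\mathsf{let}$, $\mathsf J$ and $\mathsf{rec}$ carries its motive, and $\mathsf J$ also carries its two endpoints. Each $f$ and $\mathsf{ax}_e$ carries the sizes of its arguments, and each $\mathsf{Id}$ that is checked as a term carries the type of its arguments. Any subterm may have a type ascription. Abstractions, applications and pairs need only their grades, and no conversion steps are recorded.

Given also $N$, let $K$ be the maximum of the length of the input, $N$, the values of its grades, and the weights of the terms occurring in it.

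**Theorem 5.3** (Polytime type checking). There is an algorithm that takes an annotated judgement and $N$, runs in time polynomial in $K$, and accepts only derivable judgements. Every derivable judgement has an annotation that is accepted for all sufficiently large $N$.

*Proof.* First check scoping, and check that all terms are graded $N$-terms. The latter requires only evaluating polynomials at $N$ and inspecting leading coefficients.

Then run the usual bidirectional algorithm [Coquand 1996]. Abstractions, pairs and $\mathsf{refl}$ are checked against a given type, and all other forms have their types inferred. Use $\mathrm{nf}$ to expose type formers. When an inferred type meets a required one, compare normal forms, allowing $\mathsf W_p$ for $\mathsf W_q$ if $p\le q$ coefficientwise.

Each action is an instance of a typing rule, so the algorithm is sound. For completeness, ascribe to each subterm the types at which the derivation introduces and uses it. For large $N$, the finitely many reductions in the derivation are $N$-reductions. By Lemma 5.2, all comparisons then succeed.

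It remains to bound the types that the algorithm computes, since repeated substitution might multiply their weights. We claim that they all satisfy:

$(*)$ each variable bound by $\Pi$ or $\Sigma$ has usage at most $K$ in its scope.

This holds for terms in the input, because usage is bounded by weight. It is preserved by substitution and reduction, by the argument given for the grading conditions in Lemma 5.1. The algorithm creates no other $\Pi$- or $\Sigma$-binders.

The algorithm computes $O(K)$ types, and each arises in one of two ways.

- It is read from the input, or is the type of a primitive or an instance of a motive. Such a type has weight $O(K^2)$. Here we use the fact that the endpoints of $\mathsf J$ are part of the input.
- It is obtained from one earlier type by normalising and selecting a component. The bound variable of that component, if any, is renamed or replaced by a subterm of the input. By $(*)$, this adds at most $K^2$ to the weight.

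So every type has weight $O(K^3)$. Sizes come from the input, or from one application of a fixed $\beta_f$ to sizes in the input. Lemma 5.2 now gives the time bound. ∎

Let $d$ be the greatest nesting of recursor steps and of positions multiplied by a grade other than $1$. Let $g$ bound $N$ and the values of the grades. A term of length $m$ has weight $O(m\,g^{d+1})$. So for each fixed $d$, type checking is polynomial in $m$ and $g$.

Some dependence on $d$ is unavoidable unless $\mathrm P=\mathrm{PSPACE}$. Nesting $\lambda^2k.\lambda z.\,k\,(k\,z)$ to depth $d$ iterates a function $2^d$ times, and that function may be the transition function of a linear-space machine.

## 6 Soundness in Bounded Arithmetic

We now show that $S^1_2$ can run an FTT proof and verify that it remains well typed throughout. We continue to work over a fixed finite signature.

### 6.1 Certificates

A *certificate* is a term in which each node is labelled with the remaining data of its typing rule: the types $A$ and $B$, the motive $C$, the endpoints of an identity, and the sizes. There are no nodes for conversion. Labels are plain terms or sizes, and do not have certificates of their own.

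The labels determine a context at each node. They also determine the node's *given type*, which is the type in the conclusion of its rule, and a *required type* for each premise.

Fix a value $n$ for $Y$. Write $A\preceq B$ if $A\approx B$, or if their normal forms are $\mathsf W_p$ and $\mathsf W_q$ with $p(n)\le q(n)$. By Lemma 5.2, this is a preorder that is preserved by admissible substitutions.

**Definition 6.1.** A certificate is *valid at $(n,N)$* if:

- **(V1)** its term and its term labels are well-scoped $N$-terms;
- **(V2)** at each premise, the given type of the child is $\preceq$ the required type;
- **(V3)** $p(n)<N$ at each recursor, $\beta_f(\vec p(n))<N$ at each function node, and $\beta_v(\vec p(n))<N$ for every subterm $v$ of the axiom at each axiom node.

It is *bounded by $K$* if $K$ is at least its length, $n$, $N$, the values of its grades, and the weights of its term and term labels.

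Given and required types are built from labels and subterms by a bounded number of substitutions. Validity is therefore decidable in time polynomial in $K$.

**Lemma 6.2** (in $S^1_2$). Let $\mathcal D$ be valid with given type $T$, in a context beginning with $x:A$. Let $\mathcal E$ be a closed valid certificate for $L$ whose given type is $\preceq A$. Replace the leaves $x$ of $\mathcal D$ by $\mathcal E$, and substitute $L$ for $x$ in its labels and remaining context. The result is valid, and its given type is $\preceq T[L/x]$.

The same holds when the context begins with $i<p$ and we substitute a literal $w$ with $|w|<p(n)<N$.

*Proof.* Condition (V1) follows from Lemma 5.1, and (V3) is unaffected. At each node that is not replaced, the new given and required types are the substitution instances of the old ones. Since substitution preserves $\preceq$, condition (V2) still holds between such nodes.

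At a replaced leaf $x$, the new given type is $\preceq A$, so transitivity applies. At a leaf $i$ or $i{\cdot}b$, it is $\mathsf W_{|w|}$ or $\mathsf W_{|w|+1}$, and both are $\preceq\mathsf W_p$. ∎

### 6.2 Evaluating Certificates

A *value* is an abstraction, a pair, $\mathsf{refl}$, a literal, or a term headed by a type former. The *principal* subterms of the other closed forms are the function in an application, the scrutinee of $\mathsf{let}$, $\mathsf J$ or $\mathsf{rec}$, and the arguments of $f$ or $\mathsf{ax}_e$.

An *evaluation step* on a closed non-value descends repeatedly into the leftmost principal subterm that is not a value. It stops at a node whose principal subterms are all values, and contracts that node. Evaluation never goes under a binder, so **it substitutes only closed terms**.

**Theorem 6.3** (Feasible type safety). There is a polytime function for which $S^1_2$ proves the following. Its input is a closed certificate for $M$ with given type $T$, valid at $(n,N)$ and bounded by a unary $K$. Its output is a closed certificate, valid at $(n,N)$, for a value $V$ to which $M$ evaluates by $N$-reductions. The given type of the output is $\preceq T$, and the output is bounded by a fixed polynomial in $K$.

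*Proof.* We show that evaluation can proceed, that it preserves validity, and that certificates stay small.

*Progress.* The given type of a value determines its form. It is headed by $\Pi^\rho$ for an abstraction of grade $\rho$, by $\Sigma^\rho$ for a pair of grade $\rho$, by $\mathsf{Id}$ for $\mathsf{refl}$, by $\mathsf W$ for a literal, and by $\mathsf U$ for a type former. By Lemma 5.2(4), $\preceq$ preserves this head.

So at the node where the descent stops, (V2) forces the principal subterms to have the forms and grades of a redex. At a function node, the literal arguments satisfy $|w_j|\le p_j(n)$. The result is then shorter than $N$ by (V3). Thus the node is an $N$-redex.

*Preservation at the redex.* In each case we build a valid certificate for the contractum whose given type is $\preceq$ that of the redex.

- **Application.** Let the application have labels $A,B$ and the abstraction have labels $A',B'$. By (V2) and Lemma 5.2(4), $A'\approx A$ and $B'\approx B$. Lemma 6.2 substitutes the argument $L$ into the body. The resulting type is $\preceq B'[L/x]\approx B[L/x]$.

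- **Pair.** In the same way, the labels of $(M_1,M_2)^\rho$ are related by $\approx$ to the labels $A,B$ of the eliminator. So the components have types $\preceq A$ and $\preceq B[M_1/x]$. Two applications of Lemma 6.2 give a type $\preceq C[(M_1,M_2)^\rho/z]$.

- **Identity.** Let $\mathsf{refl}$ have label $M_0$. Then $\mathsf{Id}(M_0,M_0)\approx\mathsf{Id}(M,M')$, so $M\approx M'$. Hence $C[M/z,\mathsf{refl}/h]\approx C[M'/z,\mathsf{refl}/h]$, and we keep the certificate of $L$.

- **Recursion.** On $\varepsilon$, keep the certificate of $Z$. On $wb$, we have $|w|<p(n)<N$. Replacing the scrutinee by $w$ gives a valid certificate for $\mathsf{rec}(w;\mathcal S)$, with given type $C[w/z]$. Use Lemma 6.2 to substitute $w$ for $i$ in $S_b$, and then this certificate for $y$. The resulting type is $\preceq C[wb/z]$.

- **Function symbol.** The result $v$ has given type $\mathsf W_{|v|}\preceq\mathsf W_{\beta_f(\vec p)}$.

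- **Axiom.** By (V3), both sides of $e$ at the arguments $\vec w$ reduce to their values by $N$-reductions. Since $e$ is an axiom of the ambient theory, these values are the same literal $v$. Use $\mathsf{refl}$ with label $v$.

*Preservation above the redex.* The labels of the ancestors do not change, and their required types do not mention their principal subterms. Their given types may mention them. But a principal subterm changes by one $N$-reduction, so by Lemma 5.2(2) and (3) the new given type is $\approx$ the old one. Hence (V2) still holds. Condition (V1) follows from Lemma 5.1. Condition (V3) holds because the relevant sizes are only ever copied.

*Size.* The weight of the term decreases at each step. So there are at most $K$ steps, each certificate has at most $K$ nodes, and every substituted term is closed and has weight at most $K$.

For a term label $D$, let $\|D\|_K$ be its cost with all free ordinary variables set to $K$. Initially,

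$$\|D\|_K\le K+K^2.$$

By Lemma 5.1(1), this quantity does not increase when we substitute a closed term of weight at most $K$, or an admissible literal. These are the only changes ever made to labels, and the only new labels are literals. So the same bound holds throughout evaluation, however often a label is substituted into.

All literals are shorter than $N$, and the grades, sizes and symbols in the term and labels come from the original certificate. Hence every certificate in the run has length bounded by a fixed polynomial in $K$, and the run is polytime computable.

Consider the assertion that the certificate after $j$ steps is closed and valid, has given type $\preceq T$, has weight at most $K-j$ unless evaluation has finished, and satisfies these size bounds. This is a polytime predicate of $j$. We have shown that each step preserves it, so length induction completes the proof. ∎

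The induction formula is the same whatever motives the certificate contains. It refers only to the syntax of types and their normal forms, and never to what those types mean.

### 6.3 Conservativity

Let $\theta$ be a prenex sentence $Q_1z_1\cdots Q_kz_k\ (t=u)$ in the language of PV. Restricting the matrix to an equation loses nothing, since every quantifier-free formula is provably equivalent to one.

A *reading* of $\theta$ is a type obtained by replacing each $\forall z$ by some $\Pi^\rho z{:}\mathsf W_Y$, each $\exists z$ by some $\Sigma^\rho z{:}\mathsf W_p$, and the equation by $\mathsf{Id}(t,u)$. A *polytime Skolemisation* of $\theta$ is the equation obtained by replacing each existential variable with a PV symbol applied to the preceding universal variables.

**Theorem 6.4** (Conservativity). Some reading of $\theta$ has a closed inhabitant in FTT if and only if PV proves some polytime Skolemisation of $\theta$.

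In particular, FTT and PV prove the same universally quantified equations, and FTT and $S^1_2$ prove the same sentences $\forall\vec x\,\exists y\ t=u$.

*Proof.* Suppose PV proves a Skolemisation. Proposition 4.2 gives an FTT proof of that equation. Build an inhabitant from the inside out, using an abstraction of sufficient grade for each $\forall$ and a pair containing the Skolem term for each $\exists$.

Conversely, fix a derivation of $\vdash M:T$, where $T$ is a reading of $\theta$. Record its rule data as a certificate. We claim that there are polynomials $N(n)>n$ and $K(n)$ such that $S^1_2$ proves, for all $n$, that this certificate is valid at $(n,N(n))$, is bounded by $K(n)$, and has given type $\preceq T$. Indeed:

- The finitely many grading conditions are inequalities between fixed polynomials, and hold from some fixed $N_0$ onwards.
- The conversions are witnessed by finitely many fixed reduction sequences. After enlarging $N_0$, these consist of $N$-reductions for all $N\ge N_0$. Lemma 5.2(2) turns them into instances of $\approx$.
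- Coefficientwise inequalities between sizes hold at every $n$.
- Condition (V3) asks that $N(n)$ exceed finitely many polynomials in $n$.

We also take $N(n)$ to exceed the length bounds of all subterms of $t$ and $u$, at the sizes declared in $T$.

Now argue in $S^1_2$. Take strings for the universal variables, and let $n$ be at least their total length. We process the quantifiers from left to right. We maintain a closed valid certificate for a term $R$, initially $M$, whose given type is $\preceq$ the remaining part of $T$ under the substitutions made so far.

- At $\forall z_j$, apply $R$ to the chosen literal $w_j$, and substitute $M_j=w_j$ for $z_j$. The application is valid because $|w_j|\le n$.

- At $\exists z_j$, evaluate $R$ using Theorem 6.3. The value is a pair $(M_j,R')^\rho$. By Lemma 5.2(4), the type of $M_j$ is $\preceq\mathsf W_p$, and the type of $R'$ is $\preceq$ the rest of $T$ with $M_j$ substituted for $z_j$. Evaluate $M_j$ to a literal $w_j$, which has length at most $p(n)$. Continue with $R'$.

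There are a fixed number of rounds, so all bounds remain polynomial in $n$. After the last round, $R$ evaluates to $\mathsf{refl}$. Hence $t[\vec M/\vec z]\approx u[\vec M/\vec z]$. Since $M_j\approx w_j$, we obtain

$$t[\vec w/\vec z]\approx u[\vec w/\vec z].$$

By the choice of $N(n)$, each side normalises to its value. So the equation $t=u$ holds at $\vec w$.

For each existential $z_j$, let $g_j$ be the PV function that runs this procedure as far as $z_j$ and returns $w_j$. It takes $n$ to be the total length of the *preceding* universal values only.

The sequence of underlying terms in an evaluation depends only on the starting term. The parameters $n$ and $N$ determine whether a step is permitted, and Theorem 6.3 says that every step is. So $g_j$ returns the same $w_j$ as the full run with its larger $n$. Thus $S^1_2$ proves the Skolemisation given by the $g_j$. By Fact A, so does PV. The last assertion of the theorem also follows from Fact A. ∎

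**Corollary 6.5.** The functions computed by closed terms of types $\Pi^\rho x{:}\mathsf W_Y.\,\mathsf W_p$ are exactly the polytime functions. The type $\mathsf{Id}(1,0)$ has no closed inhabitant.

*Proof.* For the first claim, one direction is Proposition 4.1. For the other, apply the term to a literal and evaluate, with the polynomials $N(n)$ and $K(n)$ chosen as above. The second claim is Theorem 6.4 with no quantifiers. ∎

Theorem 6.4 lets us state questions of complexity without mentioning machines or running times. Let $\mathrm{ev}(\varphi,x)$ be the truth value of the formula $\varphi$ under the assignment $x$, and consider

$$\forall\varphi\ \exists x\ \forall x'\ \big(\mathrm{ev}(\varphi,x')\le\mathrm{ev}(\varphi,x)\big).$$

Classically this is trivial. It has a proof in FTT exactly when PV proves that some polytime function finds satisfying assignments, that is, when $\mathrm P=\mathrm{NP}$ has a feasible proof.

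### 6.4 Propositional Proofs

Theorem 6.3 is uniform in the certificate, so it also applies to families of proofs. Define an *FTT proof* of a propositional formula $\varphi$ to consist of numbers $|\varphi|\le n<N\le K$ in unary and a closed certificate, valid at $(n,N)$ and bounded by $K$, whose given type is

$$\preceq\ \Pi^\rho x{:}\mathsf W_Y.\ \mathsf{Id}(\mathrm{ev}(\varphi,x),1)$$

for some grade $\rho$. Such proofs can be checked in polynomial time.

**Corollary 6.6.** Over any sufficiently large finite signature, FTT proofs and Extended Frege proofs can be translated into each other in polynomial time.

*Proof.* Argue in $S^1_2$. An assignment to the variables of $\varphi$ is coded by a string $w$ of length at most $n$. Apply the certificate to $w$ and evaluate. Theorem 6.3 gives $\mathrm{ev}(\varphi,w)\approx1$, so $\varphi$ is true under $w$. Thus $S^1_2$ proves the system sound, and Fact B gives the translation into EF.

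Conversely, let $\mathrm{ef}(\pi)$ be the conclusion of $\pi$ if $\pi$ is an EF proof, and a fixed tautology otherwise. By Fact B, PV proves $\mathrm{ev}(\mathrm{ef}(\pi),x)=1$. Proposition 4.2 gives a single closed FTT proof of this equation, which uses a finite signature. Given an EF proof $\pi$ of $\varphi$, apply that term to the literal $\pi$. Take $n=|\pi|+|\varphi|$, and choose $N$ and $K$ polynomial in $n$ as in Theorem 6.4. The reduction $\mathrm{ef}(\pi)\to_N\varphi$ gives the required type. ∎

## 7 Related and Future Work

We have shown that a universe, large elimination and induction into arbitrary types add no equational theorems to PV, provided that usage is counted in every term and induction hypotheses are used once.

### 7.1 Related Work

**Dependent types for complexity classes.** Our starting point is Atkey [2024], and our graded binders come from QTT [McBride 2016; Atkey 2018]. The recursor is a version of his Cons-free recursor. His systems offer unrestricted reasoning about programs, which FTT gives up in exchange for Theorems 5.3 and 6.4. Moon, Eades and Orchard [2021] also count usage inside types. Glover and Hoffmann [2026] give a recent mechanised account of LFPL, the other language on which Atkey builds.

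**Higher types over weak arithmetic.** Cook and Urquhart [1993] extended PV conservatively to simple types, and Hofmann [1997] treated such systems using presheaves. Pe [1992] gave fragments of Martin-Löf type theory, without universes, that conservatively extend Cook and Urquhart's theory. Buchholtz and Schipp von Branitz [2024] include universes, obtain the primitive recursive functions, and suggest a polytime version. These systems restrict the types or formulas over which one may recurse. FTT restricts how the recursive result is used.

**Logics without contraction.** Our weight argument descends from Bounded Linear Logic [Girard, Scedrov and Scott 1992] and Soft Linear Logic [Lafont 2004]. The observation that such arguments ignore types, and so tolerate naive comprehension, goes back to Grishin [1982], Girard [1998] and Terui [2004]. Victor Maia's unpublished work on the Formality language applies the same idea to a type of all types. We do not claim these ideas as new.

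Feasible arithmetics with modal or substructural induction include those of Bellantoni and Hofmann [2002], Aehlig et al. [2004], Japaridze [2011], and Baillot and Das [2016]. Their main soundness results bound the complexity of extracted functions or strategies. Theorem 6.4 also bounds the reasoning needed to verify them, and does so in the presence of dependent types and conversion.

**Soundness proofs in bounded arithmetic.** Deriving propositional simulations from provable soundness is Cook's method. Beckmann [2002] and Yamagata [2018] prove the consistency of induction-free equational theories in bounded arithmetic by controlling the size of computations. The ingredients specific to our proof are the certificates whose labels receive only closed substitutions, and the use of feasible normalisation to check them.

### 7.2 Future Work

**Erasure and extensionality.** FTT has no grade $0$, no $\eta$-laws and no equality reflection. Our bound on labels depends on every substituted argument having small weight, so it does not extend to erased arguments. We do not know the logical strength of FTT with erasure, or which extensionality principles preserve Theorem 6.4.

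**Implementation.** The proofs here have not been mechanised, and the checker of Theorem 5.3 expects grades and sizes to be supplied. With inference for these, it could serve as the kernel of a proof assistant in which every checked equation is a theorem of PV.

**Other theories.** Our soundness proof needs only that the ambient theory can normalise terms and perform induction along an evaluation. This suggests looking for usage disciplines that correspond in the same way to theories for logarithmic space, polynomial space and exponential time.
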